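\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\B}{\mathscr B}
\newcommand{\He}{\mathscr H}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The semisimplicity of quantized walled Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Rui--Song criterion for the semisimplicity of the quantized
walled Brauer algebra $\B_{r,s}$, over any field, directly from the defining
relations and standard facts on Hecke algebras.
\end{abstract}

\maketitle

\section{Introduction}

In the mixed form of Schur--Weyl duality, where the natural module of $GL_n$
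appears together with its dual, the walled Brauer algebra takes the place of
the symmetric group. Its quantization $\B_{r,s}$ goes back to Kosuda and
Murakami~\cite{KM}, and the version with two parameters $q,\rho$ to
Leduc~\cite{Le}. Cox, De Visscher, Doty and Martin~\cite{CDDM} decided when the
walled Brauer algebra is semisimple. Rui and Song~\cite[Theorem~6.10]{RS} did
the same for $\B_{r,s}$.

The proof in~\cite{RS} rests on a cellular basis, Schur functors, a branching
rule for cell modules and several Gram determinants, some of them evaluated by
computer. The Gram determinants of all cell modules were later studied
in~\cite{SS}. Andersen, Stroppel and Tubbenhauer~\cite{AST} treat the walled
Brauer algebra by Schur--Weyl duality, tilting modules and Jantzen's sum
formula, and remark that their approach extends to $\B_{r,s}$. Goodman and
Wenzl~\cite{GW} handle the Brauer, BMW and $q$-Brauer algebras with invertible
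loop parameter by combining cellularity with the weights of a Markov trace.
They suggest the walled Brauer algebras as a further application.

We give a proof of the whole criterion which needs none of these tools, nor
any basis of $\B_{r,s}$. It turns on one question: when is the ideal $I$
generated by $e_1$ a direct factor of $\B_{r,s}$? For suitable parameters, an
explicit product of polynomials in Jucys--Murphy elements annihilates $I$ and
is invertible modulo $I$, and so splits it off. For all other parameters, a
Hecke algebra carries a $\B_{r,s}$-module structure which shows that $I$ is not
a direct factor. The four exceptional algebras in the criterion need no
computation of their own. They arise because no partition of $2$ or $3$ has a
removable node on the diagonal.

Several ingredients have precedents. Induction through a corner algebra is used
in~\cite{CDDM,RS}. Jucys--Murphy elements of $\B_{r,s}$ appear in~\cite{ST,Br},
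and such elements are applied to semisimplicity questions in~\cite{En}. The
idempotent which splits off $I$ is studied for Brauer algebras in~\cite{KMP}.
For walled Brauer algebras over $\mathbb C$ it is constructed in~\cite{Go},
with the semisimplicity criterion taken as known. A separation of blocks close
to Proposition~\ref{suff} is obtained in~\cite[\S3]{RS2} from branching rules.
Obstructions from modules with one arc go back at least to~\cite{DWH,CDDM}.
Our formula for such a module is a one-strand form of the known expression of
Markov traces through Jucys--Murphy elements; see~\cite{TZ}.

Section~2 contains the definition of $\B_{r,s}$, the facts on Hecke algebras
that we quote, and a lemma on a corner algebra. In Section~3 we determine when
$I$ is a direct factor. The criterion, Theorem~\ref{main}, is deduced in
Section~4. The classification of simple modules, which is also given
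in~\cite{RS}, is neither used nor reproved.

\section{The quantized walled Brauer algebra}

We work over an arbitrary field $\kappa$, with parameters
$q,\rho\in\kappa^\times$ such that $z:=q-q^{-1}\ne0$. Put
$\delta=z^{-1}(\rho-\rho^{-1})$, so that $\delta=0$ exactly when $\rho^2=1$.
Let $e\le\infty$ be the multiplicative order of $q^2$. As $q^2\ne1$, this is
also the least $e\ge 1$ with $1+q^2+\dots+q^{2(e-1)}=0$. The Hecke algebra
$\He_n$ has generators $t_1,\dots,t_{n-1}$ and relations
\[
t_i^2=1+zt_i,\qquad t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad
t_it_j=t_jt_i\quad(|i-j|>1).
\]

\begin{Defn}\cite{Le}\label{def}
For $r,s\ge1$, the $\kappa$-algebra $\B=\B_{r,s}$ is generated by $e_1$,
$g_1,\dots,g_{r-1}$ and $g_1^*,\dots,g_{s-1}^*$. The relations are as follows,
omitting those which involve a generator that does not exist.
\begin{enumerate}
\item The $g_i$ satisfy the relations of $\He_r$, the $g_j^*$ satisfy those of
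$\He_s$, and $g_ig_j^*=g_j^*g_i$.
\item $e_1$ commutes with $g_i$ and $g_j^*$ for $i,j\ge2$.
\item $e_1^2=\delta e_1$ and $e_1g_1e_1=\rho e_1=e_1g_1^*e_1$.
\item $fg_1=fg_1^*$ and $g_1f=g_1^*f$, where $f=e_1g_1^{-1}g_1^*e_1$.
\end{enumerate}
\end{Defn}

\begin{rem}\label{sym}
The relations are preserved when words are reversed. Hence $\B$ and $\He_n$
have anti-involutions, both denoted by $\sigma$, which fix the generators.
Moreover $f=e_1g_1g_1^*e_1-z\rho e_1=e_1(g_1^*)^{-1}g_1e_1$, so exchanging the
$g$'s with the $g^*$'s gives $\B_{r,s}\cong\B_{s,r}$.
\end{rem}

The elements $t_i=-g_i^{-1}=z-g_i$ of $\B$ again satisfy the relations of
$\He_r$. Together with $t_j^*=g_j^*$ they define a homomorphism from
$\He=\He_r\otimes\He_s$ to $\B$. Let $I=\B e_1\B$. The composite
$\He\to\B/I$ is an isomorphism, so we regard $\He$, $\He_r$ and $\He_s$ as
subalgebras of $\B$. In the new generators $f=-e_1t_1t_1^*e_1$, and
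Definition~\ref{def}(c) is equivalent to
\begin{equation}\label{rel}
e_1^2=\delta e_1,\qquad e_1t_1e_1=-\rho^{-1}e_1,\qquad e_1t_1^*e_1=\rho e_1 .
\end{equation}
Let $\He_n'\cong\He_{n-1}$ be the subalgebra of $\He_n$ generated by
$t_2,\dots,t_{n-1}$. Then $e_1$ commutes with $\He'=\He_r'\otimes\He_s'$.

In $\He_n$, put $a_i=t_{i-1}\cdots t_2t_1$ and $L_i=\sigma(a_i)a_i$ for
$1\le i\le n$, with $a_1=1$. The braid relations give
\begin{equation}\label{shift}
t_ka_i=a_it_{k+1},\qquad \sigma(a_i)t_k=t_{k+1}\sigma(a_i)
\qquad(1\le k\le i-2).
\end{equation}

\begin{Lemma}\label{hecke}
The following hold in $\He_n$, with statements about $t_1$ omitted if $n=1$.
\begin{enumerate}
\item $\He_n=\sum_{i=1}^na_i\He_n'=\He_n'+\He_n't_1\He_n'$.
\item $L_n$ commutes with $\He_n'$, and
$L_n=1+z\sum_{i=2}^na_it_2\cdots t_{i-1}$.
\item There is an $\He_n'$-bimodule map $\tau_n\colon\He_n\to\He_n'$ with
$\tau_n(1)=\tau_n(L_n)=1$, $\tau_n(t_1)=0$ and $\tau_n(t_1L_n)=z$.
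\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\{t_w\mid w\in\mathfrak S_n\}$ be the standard basis of $\He_n$. Part (a)
is the usual coset decomposition for the stabilizer of $1$ in $\mathfrak S_n$.
The first claim of (b) follows from \eqref{shift}. For the second, the
quadratic relation gives $L_i-L_{i-1}=zt_{(1,i)}$, and
$t_{(1,i)}=a_it_2\cdots t_{i-1}$.

For (c), let $\tau_n(t_w)$ be $t_w$ if $w$ fixes $1$, and $0$ otherwise. This
is an $\He_n'$-bimodule map which kills $\He_n't_1\He_n'$, so $\tau_n(L_n)=1$
by (b). If $n\ge2$, then $L_n=t_1yt_1$ with $y\in\He_n'$. Thus
$t_1L_n=yt_1+zL_n$, and $\tau_n(t_1L_n)=z$.
\end{proof}

By the eigenvalues of an element of a finite-dimensional algebra we mean the
roots of its minimal polynomial. Let $C_n$ be the set of integers $j-i$ such
that $(i,j)$ is a removable node of some partition of $n$. We quote one result.

\begin{Theorem}\cite[3.44 and 3.32]{Ma}\label{known}
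\begin{enumerate}
\item $\He_n$ is semisimple if and only if $e>n$, and it is then split.
\item For any $e$, the set of eigenvalues of $a_n\sigma(a_n)$, and hence of its
conjugate $L_n$, is $\{q^{2c}\mid c\in C_n\}$.
\end{enumerate}
\end{Theorem}

In~\cite{Ma} the generators are $qt_i$, the parameter is $q^2$, and (b) is
phrased for the element $(a_n\sigma(a_n)-1)/(q^2-1)$.

Hooks show that $C_n$ contains every $c$ with $0<|c|\le n-1$. A removable node
on the diagonal requires $n=1$ or $n\ge4$, and the partitions $(1)$ and
$(n-2,2)$ have one. So $C_n=-C_n$ is the integer interval $[1-n,n-1]$, with $0$
removed if $n=2$ or $3$. Define
\[
A_{r,s}=\begin{cases}
\{a\in\mathbb Z\mid 0<|a|\le r+s-2\},
 &\text{if }(r,s)\in\{(1,2),(2,1),(1,3),(3,1)\},\\
\{a\in\mathbb Z\mid |a|\le r+s-2\},&\text{otherwise.}
\end{cases}
\]

\begin{Lemma}\label{sum}
$A_{r,s}=C_r+C_s$ if $(r,s)\ne(2,2)$, and $A_{2,2}=(C_2+C_2)\cup\{\pm1\}$.
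\end{Lemma}

\begin{proof}
Assume $r\ge s$. If $s=1$, both sides equal $C_r$. If $r\ge4$, then $C_r$ is an
interval with at least two elements, while consecutive elements of $C_s$ differ
by at most $2$. So $C_r+C_s$ has no gaps. The pairs $(2,2)$, $(3,2)$ and $(3,3)$
are read off from $C_2=\{\pm1\}$ and $C_3=\{\pm1,\pm2\}$.
\end{proof}

The next lemma is a weak form of \cite[Lemmas~2.7 and~4.1]{RS}. Since only a
surjection is needed, it can be checked on the relations.

\begin{Lemma}\label{corner}
Suppose that $\delta\ne0$, or that $\min\{r,s\}=1$ and $r+s\ge3$. Then $I$ is
generated by an idempotent $\eps$ such that $\eps\B\eps$ is a quotient of
$\He'$ if $\min\{r,s\}=1$, and a quotient of $\B_{r-1,s-1}$ otherwise.
\end{Lemma}

\begin{proof}
The algebra $\B$ is spanned by the products $x_0e_1x_1\cdots e_1x_k$ with
$x_i\in\He$. By Lemma~\ref{hecke}(a) and \eqref{rel},
\[
e_1\He e_1\subseteq\He'e_1+\He'f\He',
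\]
where the second summand is absent if $\min\{r,s\}=1$.

Let $\min\{r,s\}=1$, so that $e_1\B e_1\subseteq\He'e_1$. At least one of
$\delta^{-1}$, $\rho^{-1}g_1$, $\rho^{-1}g_1^*$ exists; call it $u$. It is a unit
with $e_1ue_1=e_1$. The idempotent $\eps=e_1u$ satisfies
$\eps\B\eps\subseteq\He'\eps$ and $\eps x\eps=x\eps$ for $x\in\He'$. Hence
$x\mapsto x\eps$ is a homomorphism from $\He'$ onto $\eps\B\eps$.

Now let $r,s\ge2$ and $\eps=\delta^{-1}e_1$. Then $\eps\B\eps$ is generated by
$\eps\He'$ and $f$. So it is enough to check that
\[
g_i\mapsto\eps g_{i+1},\qquad g_j^*\mapsto\eps g_{j+1}^*,\qquad
e_1\mapsto\delta^{-1}f
\]
respects the relations of $\B_{r-1,s-1}$. This is clear for
Definition~\ref{def}(a) and (b). Put $w_i=g_i^{-1}g_i^*$. These elements satisfy
the braid relations, $f=e_1w_1e_1$, and Definition~\ref{def}(d) says that
$fw_1=f=w_1f$. For $y\in\He'$ we therefore have
\begin{equation}\label{fyf}
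fyf=\delta fyw_1e_1=\delta f(w_1^{-1}yw_1)e_1 .
\end{equation}
Taking $y=1$ gives $f^2=\delta^2f$. Since $w_1^{-1}g_2w_1=g_2^{-1}g_1g_2$ and
$w_1^{-1}g_2^*w_1=g_2^*g_1^*(g_2^*)^{-1}$, and $f$ ends with $e_1$, we also get
$fg_2f=\delta\rho f=fg_2^*f$. This verifies (c). Finally, $F=fw_2f$ satisfies
\[
Fw_2=\delta fw_2w_1w_2e_1=\delta fw_1w_2w_1e_1=\delta fw_2w_1e_1=F
\]
by \eqref{fyf}. Applying $\sigma$ gives $w_2F=F$, which verifies (d).
\end{proof}

\section{The ideal generated by $e_1$}

We call $I$ a \emph{direct factor} of $\B$ if it is generated by a central
idempotent. In that case $I$ is a unital algebra and $\B\cong\He\times I$. No
condition on $e$ or $\delta$ is imposed in this section.

From now on, $a_i$ and $L_r$ denote elements of $\He_r$. The corresponding
elements of $\He_s$ are $b_j=t_{j-1}^*\cdots t_1^*$ and $L_s^*=\sigma(b_s)b_s$.
Define the Jucys--Murphy elements
\[
X_1=1-z\rho^{-1}\sum_{i=1}^ra_ie_1\sigma(a_i),\qquad
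X_j=b_jX_1\sigma(b_j)\quad(1\le j\le s).
\]

\begin{Lemma}\label{JM}
\begin{enumerate}
\item $X_j$ commutes with $\He_r$, and with $t_k^*$ for $k\le j-2$.
\item $X_1e_1=\rho^{-2}L_re_1$.
\item $X_je_1\in\He_re_1\B$ for $j\ge2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We argue as in \cite[Proposition~2.5]{RS}. Put $E_i=a_ie_1\sigma(a_i)$. If
$i<k$, then $t_k$ commutes with $a_i$, $\sigma(a_i)$ and $e_1$, hence with
$E_i$. If $i>k+1$, it commutes with $E_i$ by \eqref{shift}. Since
$E_{k+1}=t_kE_kt_k$,
\[
t_k(E_k+E_{k+1})=t_kE_k+E_kt_k+zt_kE_kt_k=(E_k+E_{k+1})t_k .
\]
So $X_1$, and with it every $X_j$, commutes with $\He_r$. As $X_1$ also commutes
with $t_l^*$ for $l\ge2$, the second claim follows from \eqref{shift} for
$\He_s$.

(b) For $i\ge2$ we have $e_1\sigma(a_i)e_1=-\rho^{-1}t_2\cdots t_{i-1}e_1$. By
Lemma~\ref{hecke}(b),
\[
\sum_{i=1}^rE_ie_1=\bigl(\delta-\rho^{-1}z^{-1}(L_r-1)\bigr)e_1
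=z^{-1}(\rho-\rho^{-1}L_r)e_1 ,
\]
which is the assertion.

(c) We have $t_1^*E_1t_1^*e_1=\rho t_1^*e_1$. For $i\ge2$,
Definition~\ref{def}(d) gives
\[
t_1^*E_it_1^*e_1=-a_it_1^*ft_2\cdots t_{i-1}
=-a_ig_1ft_2\cdots t_{i-1}\in\He_re_1\B .
\]
Modulo $\He_re_1\B$, therefore, $X_2e_1\equiv(t_1^*)^2e_1-zt_1^*e_1=e_1\equiv0$.
In general $X_j=yX_2\sigma(y)$ with $y=t_{j-1}^*\cdots t_2^*$, and both $y$ and
$\sigma(y)$ commute with $\He_r$ and $e_1$.
\end{proof}

Consider the right ideals
\[
I_0=0,\qquad I_j=\sum_{k=1}^j\He_rb_ke_1\B\quad(1\le j\le s).
\]
By Lemma~\ref{hecke}(a), $I_s=\He e_1\B$. This is stable under left
multiplication by $\He$ and by $e_1$, so $I_s=I$. Let $\varphi$ be the minimal
polynomial of $\rho^{-2}L_r$.

\begin{Lemma}\label{lower}
$\varphi(X_j)I_j\subseteq I_{j-1}$ for $1\le j\le s$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{JM}(a), $X_j$ commutes with $\He_r$ and with $b_k$ for $k<j$.
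Together with Lemma~\ref{JM}(c), this gives $X_jI_{j-1}\subseteq I_{j-1}$. It
remains to show that $\varphi(X_j)b_je_1\in I_{j-1}$.

Expand $\sigma(b_j)^{-1}=(t_{j-1}^*-z)\cdots(t_1^*-z)$. Each term other than
$b_j$ is a multiple of some $yb_k$, where $t_k^*$ is the omitted generator of
smallest index and $y$ is a product of generators $t_l^*$ with $l>k$. Here
$yb_ke_1=b_ke_1y\in I_{j-1}$. Using Lemma~\ref{JM}(b), we obtain
\[
X_jb_je_1\equiv X_j\sigma(b_j)^{-1}e_1=b_jX_1e_1=\rho^{-2}L_r\,b_je_1
\pmod{I_{j-1}}.
\]
Left multiplications by $X_j$ and $L_r$ commute and preserve $I_{j-1}$. Hence
$\varphi(X_j)b_je_1\equiv\varphi(\rho^{-2}L_r)b_je_1=0$.
\end{proof}

\begin{Prop}\label{suff}
If $\rho^2\ne q^{2a}$ for all $a\in C_r+C_j$ and all $1\le j\le s$, then $I$ is
a direct factor of $\B$.
\end{Prop}

\begin{proof}
Put $P=\varphi(X_1)\varphi(X_2)\cdots\varphi(X_s)$. By Lemma~\ref{lower},
$PI=0$. Modulo $I$, the element $P$ is congruent to
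\[
Q=\varphi(b_1\sigma(b_1))\cdots\varphi(b_s\sigma(b_s))\in\He_s .
\]
By Theorem~\ref{known}(b), the roots of $\varphi$ are the $\rho^{-2}q^{2c}$ with
$c\in C_r$, and the eigenvalues of $b_j\sigma(b_j)$ are the $q^{-2c'}$ with
$c'\in C_j$. These two sets are disjoint by hypothesis, so $Q$ is invertible.

Thus $\iota=1-Q^{-1}P$ lies in $I$ and is a left identity of $I$. Then
$\sigma(\iota)$ is a right identity of $I$, so
$\iota=\iota\sigma(\iota)=\sigma(\iota)$ is an identity of $I$. It is central in
$\B$, because $\iota x=\iota x\iota=x\iota$ for $x\in\B$.
\end{proof}

\begin{Prop}\label{nec}
If $I$ is a direct factor of $\B$, then $\rho^2\ne q^{2a}$ for all
$a\in A_{r,s}$.
\end{Prop}

\begin{proof}
If $r=s=1$, then $\B=\kappa[e_1]/(e_1^2-\delta e_1)$, and $I=I^2$ forces
$\delta\ne0$, as required. Assume $r+s\ge3$. We use the following observation.
\begin{itemize}
\item[($*$)] If $M$ is a left $\B$-module with $IM=M$, then $e_1$ kills no
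non-zero $\He$-submodule of $M$.
\end{itemize}
Indeed, such a submodule would be a $\B$-submodule killed by $I$, whereas the
identity of $I$ acts on $M$ as the identity map.

Put $Z=z^{-1}(\rho L_s^*-\rho^{-1}L_r)\in\He$ and
$\tau=\tau_r\otimes\tau_s\colon\He\to\He'$. By Lemma~\ref{hecke}, $Z$ commutes
with $\He'$, the map $\tau$ is an $\He'$-bimodule map, and
\begin{equation}\label{values}
\tau(Z)=\delta,\quad \tau(t_1Z)=-\rho^{-1},\quad \tau(t_1^*Z)=\rho,\quad
\tau(t_1t_1^*Z)=0,
\end{equation}
whenever the generators involved exist. Let $M=\He$ be the left regular module,
and let $e_1$ act on it by
\[
e_1\cdot x=\tau(xZ).
\]
This operator commutes with the action of $\He'$. For $x,y\in\He$,
\[
e_1\cdot y(e_1\cdot x)=\tau\bigl(y\,\tau(xZ)\,Z\bigr)=\tau(yZ)\,(e_1\cdot x).
\]
By \eqref{values}, the relations \eqref{rel} hold on $M$, and $f$ acts as zero.
So $M$ is a $\B$-module. Since $e_1\cdot t_1$ or $e_1\cdot t_1^*$ is a non-zero
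scalar, $IM=M$.

The left ideal $\{x\in\He\mid xZ=0\}$ is killed by $e_1$, so it is zero by
($*$). Hence $Z$ is invertible. As $L_r$ and $L_s^*$ lie in different tensor
factors, Theorem~\ref{known}(b) shows that
$z^{-1}(\rho q^{-2c'}-\rho^{-1}q^{2c})$ is an eigenvalue of $Z$ for every
$c\in C_r$ and $c'\in C_s$. Therefore $\rho^2\ne q^{2a}$ for all $a\in C_r+C_s$.

By Lemma~\ref{sum}, only $r=s=2$ and $a=\pm1$ remain. Take $M=\He_2$, with basis
$1,t$, where $t^2=1+zt$. Let both $g_1$ and $g_1^*$ act as multiplication by
$t$, and put $e_1\cdot1=\delta$ and $e_1\cdot t=\rho$. Definition~\ref{def}(c)
holds by construction, and (d) holds because $g_1$ and $g_1^*$ act alike. Again
$IM=M$. Each of $t+q^{-1}$ and $t-q$ spans an $\He$-submodule, and
\[
e_1\cdot(t+q^{-1})=z^{-1}(q\rho-q^{-1}\rho^{-1}),\qquad
e_1\cdot(t-q)=z^{-1}(q\rho^{-1}-q^{-1}\rho).
\]
Both are non-zero by ($*$), so $\rho^2\ne q^{\pm2}$.
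\end{proof}

\begin{Theorem}\label{split}
The ideal $I$ is a direct factor of $\B_{r,s}$ if and only if
$\rho^2\ne q^{2a}$ for all $a\in A_{r,s}$.
\end{Theorem}

\begin{proof}
By Remark~\ref{sym} we may assume $r\ge s$. Then $C_r+C_j\subseteq A_{r,s}$ for
$1\le j\le s$: the two sets are equal if $s=1$, and $A_{r,s}$ is the full
interval if $s\ge2$. Now apply Propositions~\ref{suff} and~\ref{nec}.
\end{proof}

\section{The criterion for semisimplicity}

\begin{Theorem}[Rui--Song]\label{main}
Let $r,s\ge1$. The $\kappa$-algebra $\B_{r,s}$ is semisimple if and only if
$e>\max\{r,s\}$ and either
\begin{enumerate}
\item $\delta\ne0$, and $\rho^2\ne q^{2a}$ for every integer $a$ with
$|a|\le r+s-2$; or
\item $\delta=0$, and $(r,s)$ is one of $(1,2)$, $(2,1)$, $(1,3)$, $(3,1)$.
\end{enumerate}
When it is semisimple, it is split semisimple.
\end{Theorem}

\begin{proof}
We first note that, when $e>\max\{r,s\}$, one of (a) and (b) holds if and only
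if
\begin{equation}\label{cond}
\rho^2\ne q^{2a}\quad\text{for all }a\in A_{r,s}.
\end{equation}
If $\delta\ne0$, then $\rho^2\ne q^0$, so \eqref{cond} is the same as (a). If
$\delta=0$, then \eqref{cond} forces $0\notin A_{r,s}$, which is (b). Conversely,
in case (b) every $a\in A_{r,s}$ has $0<|a|<e$, so $q^{2a}\ne1=\rho^2$.

Suppose that $\B$ is semisimple. Then so are its quotients $\He_r$ and $\He_s$,
and $e>\max\{r,s\}$ by Theorem~\ref{known}(a). Every ideal of $\B$ is a direct
factor, so Theorem~\ref{split} gives \eqref{cond}.

Suppose now that $e>\max\{r,s\}$ and that (a) or (b) holds. We show by induction
on $\min\{r,s\}$ that $\B$ is split semisimple. Theorem~\ref{split} gives
$\B\cong\He\times I$, and $\He$ and $\He'$ are split semisimple by
Theorem~\ref{known}(a). Lemma~\ref{corner} applies in both cases; let $\eps$ be
the idempotent it provides. If $\min\{r,s\}=1$, then $\eps\B\eps$ is a quotient
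of $\He'$. Otherwise we are in case (a), the hypotheses pass to $(r-1,s-1)$,
and $\eps\B\eps$ is a quotient of $\B_{r-1,s-1}$, which is split semisimple by
induction. Either way, $\eps I\eps=\eps\B\eps$ is split semisimple.

Finally, $I$ is a unital algebra with $I\eps I=I$. By Morita
theory~\cite[\S18]{Lam}, it is the endomorphism algebra of the finitely
generated $\eps I\eps$-module $I\eps$. So $I$ is split semisimple, and hence so
is $\B$.
\end{proof}

\end{document}
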